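\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathbb H}
\newcommand{\sph}{\mathbb S}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Tomter's example with nilpotent fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $c\geq 1$ we construct an Anosov flow that fibres over the geodesic flow of a closed surface, with fibre a nilmanifold of nilpotency class $c$. For $c\geq2$ these flows are non-algebraic. We also show that Tomter's construction over the Fenley--Mann--Potrie flows, even with nilmanifold fibres, gives no flow of dimension $8$ or $4k+2$.
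\end{abstract}

\maketitle

\section{Introduction}

A flow $\varphi^t$ on a closed manifold $M$, generated by a vector field $X$, is \emph{Anosov} if it preserves a splitting $TM=E^s\oplus\R X\oplus E^u$ in which $E^s$ is contracted and $E^u$ is expanded at a uniform exponential rate.

Tomter \cite{tomter} found that the homogeneous Anosov flows include a mixed type, besides suspensions and geodesic flows. His examples are torus bundles over geodesic flows; see also \cite{BM}. Barthelm\'e, Bonatti, Gogolev and Rodriguez Hertz \cite{BBGRH} proposed torus bundles as a source of non-algebraic examples, and Paulet and Zhang \cite{PZ} found restrictions on the base flow. Zhang \cite{zhang} then built torus bundles of dimension $4+8n$ over the four-dimensional flows of Fenley, Mann and Potrie \cite{FMP}, and asked whether non-algebraic Anosov flows exist in every even dimension.

Anosov diffeomorphisms also exist on nilmanifolds that are not tori \cite{smale}, so it is natural to allow these as fibres.

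\begin{construction}\label{construction}
Let $\varphi^t$ be an Anosov flow on $B$, and let $\hat B\to B$ be a normal covering with deck group $\Gamma$. Let $\Lambda$ be a lattice in a simply connected nilpotent Lie group $U$, and let $\rho:\Gamma\to\Aut(U)$ preserve $\Lambda$. Put
$$N=\Gamma\backslash\bigl(\hat B\times(\Lambda\backslash U)\bigr),$$
with the diagonal action. The lift of $\varphi^t$ times the identity descends to a flow $\Phi^t$ on $N$.
\end{construction}

Over a geodesic flow, a non-abelian fibre meets a parity obstruction. A representation of $\mathrm{SL}(2,\R)$ without zero weights has only odd weights, while the bracket of two vectors of odd weight has even weight. This rules out homogeneous examples (Proposition \ref{prop: algebraic}). To our knowledge no example of any kind was known. Our main result is that every nilpotency class occurs.

\begin{theorem}\label{theorem: main}
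There is a closed hyperbolic surface $\Sigma$ of genus $4$ with the following property. For every $c\geq1$, Construction \ref{construction} gives a real analytic, volume preserving Anosov flow over the geodesic flow on $T^1\Sigma$, whose fibre has nilpotency class exactly $c$. If $c\geq2$, the total space is not homotopy equivalent to any manifold with an algebraic Anosov flow.
\end{theorem}

\begin{corollary}\label{coro: all nilpotent}
Every finitely generated torsion free nilpotent group embeds in the fundamental group of the fibre of a transitive non-algebraic Anosov flow over $T^1\Sigma$.
\end{corollary}

The proof uses a one-parameter family of convex cocompact actions of a reflection group on $\hyp^5$, along which all translation lengths increase at a definite rate. If two members have length functions $\ell$ and $\ell'$, the tensor product of their spin representations has exponents $(\pm\ell\pm\ell')/2$, and these stay away from zero. The family is defined over $\Z[x]$, and $x$ ranges over an interval of length $4$. Such an interval is just long enough to contain infinitely many complete sets of conjugate algebraic integers. This supplies the lattices and makes the class unbounded.

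The use of Galois conjugates to build Anosov automorphisms of nilmanifolds goes back to Borel and Smale \cite{smale}. Uniformly contracting deformations of reflection groups were used by Danciger, Gu\'eritaud and Kassel \cite{DGK}, for right-angled groups, to construct proper affine actions. We give a direct proof of the estimate that we need.

The flows in Theorem \ref{theorem: main} have odd dimension, and we do not answer Zhang's question. Our second result shows that nilmanifold fibres over the flows of \cite{FMP} cannot answer it either, when the monodromy comes from the $3$-manifold group as in \cite{zhang}.

\begin{theorem}\label{theorem: FMP}
Let $\varphi^t$ be a Fenley--Mann--Potrie flow on a circle bundle over a closed hyperbolic $3$-manifold $M$. Suppose that Construction \ref{construction} with $\Gamma=\pi_1M$ gives a fibrewise Anosov flow. Then each nonzero quotient in the lower central series of $U$ has dimension $4k$ for some $k\geq2$. In particular $\dim N\neq8$ and $\dim N\not\equiv2\pmod4$.
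\end{theorem}

Its proof adapts topological arguments of Canary and Tsouvalas \cite{CT,tsouvalas} on Anosov representations.

Section \ref{section: preliminaries} collects definitions and known results. The representations are built in Section \ref{section: family}. Theorem \ref{theorem: main} and Corollary \ref{coro: all nilpotent} are proved in Section \ref{section: main}, and Theorem \ref{theorem: FMP} in Section \ref{section: FMP}.

\section{Preliminaries}\label{section: preliminaries}

\subsection{Fibrewise and algebraic Anosov flows}

In the setting of Construction \ref{construction}, a linear representation of $\Gamma$ on $V$ defines a flat vector bundle over $B$. We say that $V$ is \emph{hyperbolic along $\varphi^t$} if parallel transport along orbits preserves a continuous splitting $V^s\oplus V^u$ of this bundle, contracting $V^s$ and expanding $V^u$ at a uniform exponential rate.

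\begin{definition}
The flow $\Phi^t$ is \emph{fibrewise Anosov} if the Lie algebra $\mathfrak u$ of $U$ is hyperbolic along $\varphi^t$.
\end{definition}

A fibrewise Anosov flow is Anosov. Indeed, $TN$ is the sum of the invariant horizontal and vertical bundles. On the first, $D\Phi^t$ is the pullback of $D\varphi^t$. Left-invariant vector fields identify the second with the pullback of the flat bundle with fibre $\mathfrak u$, and $D\Phi^t$ acts there by parallel transport.

Following \cite{tomter,zhang}, we call an Anosov flow \emph{algebraic} if it is orbit equivalent to an Anosov flow $\Gamma_0gK\mapsto\Gamma_0g\exp(t\alpha)K$ on a closed manifold $\Gamma_0\backslash G/K$ covered by $G/K$. Here $G$ is a Lie group, $\Gamma_0$ is a uniform lattice, and $K$ is a compact subgroup commuting with $\exp(t\alpha)$, with $G/K$ connected.

We write $|\gamma|$ for word length, and $\mu_1\geq\mu_2\geq\cdots$ for the singular values of a linear map.

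\begin{lemma}\label{lemma: criterion}
Let $\Sigma$ be a closed hyperbolic surface and let $\rho:\pi_1\Sigma\to\mathrm{GL}(2m,\R)$. Suppose there are $a,C>0$ such that
$$\mu_m(\rho(\gamma))\geq e^{a|\gamma|-C}\quad\text{and}\quad\mu_{m+1}(\rho(\gamma))\leq e^{-a|\gamma|+C}\quad\text{for all }\gamma.$$
Then $\rho$ is hyperbolic along the geodesic flow.
\end{lemma}

\begin{proof}
Up to uniformly bounded changes of basis, parallel transport for time $t$ is $\rho(\gamma)$ for some $\gamma$ whose length grows linearly in $t$. So its ratio $\mu_{m+1}/\mu_m$ decays exponentially, uniformly in the starting point. By the theorem of Bochi and Gourmelon \cite[Theorem A]{BG}, stated for flows in \cite[Theorem 2.2]{BPS}, this condition implies a dominated splitting $V^s\oplus V^u$ into bundles of rank $m$. The angle between the bundles is bounded below. Hence, for large $t$, the singular values on $V^u$ are uniformly comparable to $\mu_1,\dots,\mu_m$, and those on $V^s$ to $\mu_{m+1},\dots,\mu_{2m}$.
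\end{proof}

\subsection{Reflection groups}\label{subsection: reflection}

Let $(W,S)$ be an irreducible Coxeter system of finite rank, with orders $m_{st}$. On the real vector space with basis $(\alpha_s)_{s\in S}$ take a symmetric bilinear form with
$$\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})\ \text{ if }m_{st}<\infty,\qquad\langle\alpha_s,\alpha_t\rangle<-2\ \text{ if }m_{st}=\infty.$$
Then $\sigma(s)v=v-\langle v,\alpha_s\rangle\alpha_s$ defines a representation of $W$ preserving the form. We use two known facts.

\begin{enumerate}
\item[(R1)] If $s_1\cdots s_j$ is a reduced word, then $\sigma(s_1\cdots s_{j-1})\alpha_{s_j}$ has nonnegative coordinates \cite[Chapter 4]{BB}.
\item[(R2)] If $W$ is word hyperbolic and the form has signature $(n,1)$, then the action of $W$ on $\hyp^n$ is convex cocompact \cite{DH,DGKLM}. In particular its limit set is equivariantly homeomorphic to $\partial W$.
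\end{enumerate}

\section{A monotone family of representations}\label{section: family}

Let $W$ be the group generated by the reflections in the sides of a regular hyperbolic hexagon with angles $\pi/3$. Index the sides cyclically by $S=\Z/6$. Thus $m_{st}=3$ for adjacent sides, and $m_{st}=\infty$ for all other pairs of distinct sides. Define a symmetric matrix $A_x$ by
$$A_x(s,t)=2,\ -1,\ -x,\ -x-2\qquad\text{when } s-t=0,\ \pm1,\ \pm2,\ 3,\text{ respectively}.$$

Let $R$ be a commutative ring and $x\in R$. Let $C_x(R)$ be the Clifford algebra over $R$ with generators $e_s$ and relations
$$e_s^2=1,\qquad e_se_t+e_te_s=A_x(s,t).$$
It is a free $R$-module of rank $64$. If $s,t$ are adjacent, then $z=e_se_t$ satisfies $z+z^{-1}=-1$, so $z^3=1$. Therefore sending $s$ to left multiplication by $e_s$ defines a representation $\tau_x$ of $W$ on $C_x(R)$. For real $x$ we write $C_x=C_x(\R)$.

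This section proves the following.

\begin{claim}\label{claim}
Let $x,y\in(2,6)$ be distinct. There are $a,C>0$ such that, for every $w\in W$, half of the singular values of $w$ on $\Hom_\R(C_y,C_x)$ are at least $e^{a|w|-C}$, and the other half are at most $e^{-a|w|+C}$.
\end{claim}

\subsection{Actions on $\hyp^5$}

Let $\langle\cdot,\cdot\rangle_x$ be the form on $\R^6$ with matrix $A_x$, and let $\sigma_x$ be the representation of Section \ref{subsection: reflection}. The matrix $A_x$ is circulant, with eigenvalues
$$-3x-2,\quad 2x+3,\quad 2x+3,\quad 1,\quad 1,\quad 6-x.$$
For $2<x<6$ its signature is $(5,1)$, so $\sigma_x$ is convex cocompact on $\hyp^5$ by (R2).

Put $o=\sum_s\alpha_s$ and $\kappa=3x+2$, and let $|v|$ denote the sum of the coordinates of $v\in\R^6$. Then $\langle o,v\rangle_x=-\kappa|v|$. So $o$ represents a point of $\hyp^5$, and the distance $d_x(w)$ by which $w$ moves it satisfies
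\begin{equation}\label{equation: cosh}
6\cosh d_x(w)=|\sigma_x(w)o|.
\end{equation}

\begin{prop}\label{prop: monotone}
For $2<x<y<6$ there are $a,C>0$ such that $d_y(w)-d_x(w)\geq a|w|-C$ for all $w\in W$.
\end{prop}

\begin{proof}
We first fix a parameter $x$ and estimate the derivative of $h_w(x)=|\sigma_x(w)o|$. Let $w=s_1\cdots s_n$ be reduced, and put
$$\beta_j=\sigma_x(s_1\cdots s_{j-1})\alpha_{s_j},\qquad u_j=\sigma_x(s_j\cdots s_1)o,\qquad v_j=\sigma_x(s_{j+1}\cdots s_n)o.$$
Since $\sigma_x(s)o=o+\kappa\alpha_s$, we have $\sigma_x(w)o=o+\kappa\sum_j\beta_j$. By (R1), all vectors in the orbit of $o$ have positive coordinates. The same formula, together with $d_x(w)=d_x(w^{-1})$, gives $|v_j|\geq|v_{j+1}|$.

Let $p_s(v)$ be the sum of the coordinates of $v$ indexed by $s+2$, $s+3$ and $s+4$. For fixed $v$, the derivative of $\sigma_x(s)v$ in $x$ is $p_s(v)\alpha_s$. The product rule gives
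$$h_w'(x)=\sum_{j=1}^np_{s_j}(v_j)\,|\beta_j|,$$
a sum of nonnegative terms. The triangle inequality and \eqref{equation: cosh} give $h_w(x)\leq|u_j||v_j|$ for each $j$. Hence
\begin{equation}\label{equation: derivative}
(\log h_w)'(x)\geq\sum_{j=1}^na_jb_j\geq0,\qquad\text{where }a_j=\frac{p_{s_j}(v_j)}{|v_j|},\quad b_j=\frac{|\beta_j|}{|u_j|}.
\end{equation}
We show that there are $\varepsilon>0$ and $j_0$, depending on $x$ but not on $w$, such that for $j_0\leq j\leq n-3$:
\begin{enumerate}
\item[(i)] $\max(a_j,a_{j+1})\geq\varepsilon$ and $\max(a_{j+2},a_{j+3})\geq\varepsilon$;
\item[(ii)] at most one of $b_j,b_{j+1},b_{j+2},b_{j+3}$ is less than $\varepsilon$.
\end{enumerate}

For (i), take any $i<n$ and put $s=s_i$, $t=s_{i+1}$, so that $s\neq t$. The vectors $v_i$ and $v_{i+1}$ differ only in the coordinate $t$, so
$$a_i+a_{i+1}\geq\frac{p_s(v_i)+p_t(v_i)}{|v_i|}.$$
Suppose the right side can be arbitrarily small. Then a limit of vectors $v_i/|v_i|$ is a nonzero $v$ with $\langle v,v\rangle_x\leq0$, supported in $\{s-1,s,s+1\}\cap\{t-1,t,t+1\}$. This set is contained in a pair of adjacent indices, and $A_x$ is positive definite on such a pair. This is a contradiction.

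Suppose that (ii) fails for all $\varepsilon$ and $j_0$. We get a sequence of reduced words and indices $i<k\leq i+3$ with $i\to\infty$ and $b_i,b_k\to0$. After passing to a subsequence, the subword $s_i\cdots s_k$ is constant, and $u_{i-1}/|u_{i-1}|$ converges to a vector $\xi$ representing a point of the limit set. We have
$$\kappa|\beta_i|=-\langle u_{i-1},\alpha_{s_i}\rangle_x,\qquad\kappa|\beta_k|=-\langle u_{i-1},\sigma_x(s_i\cdots s_{k-1})\alpha_{s_k}\rangle_x,$$
and $|u_i|$, $|u_k|$ are comparable to $|u_{i-1}|$. So $\xi$ is fixed by the two reflections $s_i$ and $s_i\cdots s_{k-1}s_ks_{k-1}\cdots s_i$. They are distinct because the word is reduced. By (R2) they fix a common point of $\partial W=\partial\hyp^2$. Their product is then parabolic on $\hyp^2$, which is impossible in the cocompact group $W$. This proves (ii).

By (i) and (ii), among any four consecutive indices beyond $j_0$ there is one with $a_jb_j\geq\varepsilon^2$. By \eqref{equation: derivative}, every parameter therefore lies in one of the relatively closed sets
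$$P_L=\bigl\{z\in(2,6):\ (\log h_w)'(z)\geq|w|/L-L\ \text{ for all }w\in W\bigr\},\qquad L=1,2,\dots.$$
Given $x<y$, choose $L$ such that $P_L\cap[x,y]$ has measure $\delta>0$. Since $(\log h_w)'\geq0$ everywhere,
$$\log h_w(y)-\log h_w(x)\geq\delta\bigl(|w|/L-L\bigr).$$
Also $d_y(w)\geq d_x(w)$. As $\log\cosh$ is $1$-Lipschitz, the proposition follows from \eqref{equation: cosh}.
\end{proof}

\subsection{Singular values on the Clifford algebra}

\begin{lemma}\label{lemma: spin}
Let $x\in(2,6)$. For a suitable inner product on $C_x$ and every $w\in W$ of even length, the singular values of $\tau_x(w)$ are $e^{d_x(w)/2}$ and $e^{-d_x(w)/2}$, each with multiplicity $32$.
\end{lemma}

\begin{proof}
Identify $\alpha_s$ with $e_s$. Choose an orthogonal basis $f_0,\dots,f_5$ of $\R^6$, with $f_0$ proportional to $o$, such that $f_0^2=-1$ and $f_1^2=\cdots=f_5^2=1$. Declare the ordered monomials in the $f_i$ to be orthonormal. Left multiplication by $\mathrm{Spin}(5)$ is then orthogonal. Left multiplication by $f_0f_1$ is an orthogonal involution of trace zero.

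Let $g=e_{s_1}\cdots e_{s_n}$, where $w=s_1\cdots s_n$. Since $n$ is even, conjugation by $g$ acts on $\R^6$ as $\sigma_x(w)\in\mathrm{SO}_0(5,1)$. By the Cartan decomposition, the same map is induced by
$$g'=k\exp\bigl(\tfrac12d_x(w)f_0f_1\bigr)k'\qquad\text{for some }k,k'\in\mathrm{Spin}(5).$$
The centre of $C_x$ is $\R$, so $g$ is a scalar multiple of $g'$. Left multiplication by either has determinant $\pm1$, so $g=\pm g'$. The singular values of $g'$ are as stated.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
It suffices to treat $w$ of even length. It acts by $T\mapsto\tau_x(w)T\tau_y(w)^{-1}$. By Lemma \ref{lemma: spin}, the singular values are
$$\exp\Bigl(\frac{\pm d_x(w)\pm d_y(w)}2\Bigr),$$
with the same multiplicity for the four choices of signs. Half of them are at least $e^{|d_y(w)-d_x(w)|/2}$, and the other half are their inverses. Now apply Proposition \ref{prop: monotone}.
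\end{proof}

\section{Fibrewise Anosov flows over a geodesic flow}\label{section: main}

\subsection{An obstruction to being algebraic}

\begin{prop}\label{prop: algebraic}
Let $M$ carry an algebraic Anosov flow, and suppose $\pi_1M$ is not amenable. Then $\pi_1M$ has a finite index subgroup $\Delta$ such that $[\Delta,\Lambda]$ is virtually abelian for every torsion free nilpotent normal subgroup $\Lambda$ of $\Delta$.
\end{prop}

\begin{proof}
Write $M=\Gamma_0\backslash G/K$. Replace $G$ by the group of all lifts of its elements to $\widetilde M$. Then $G$ acts faithfully and transitively on $\widetilde M$ with compact stabilizer $K$. It has finitely many components and contains $\pi_1M$ as a uniform lattice. Let $\Delta=\pi_1M\cap G^0$.

The real parts of the eigenvalues of $\ad\alpha$ give a grading $\mathfrak g=\bigoplus_\lambda\mathfrak g_\lambda$. The Anosov property says that $\mathfrak g_0=\mathfrak k\oplus\R\alpha$. Let $D$ be the derivation equal to $\lambda$ on $\mathfrak g_\lambda$. A semisimple derivation preserves some Levi factor $\mathfrak l$ \cite{mostow}, and $D|_{\mathfrak l}=\ad h|_{\mathfrak l}$ for some $h\in\mathfrak l\cap\mathfrak g_0$. If $h=0$, then $\mathfrak l\subset[\mathfrak g_0,\mathfrak g_0]\subset\mathfrak k$ and $G$ is amenable. So $h\neq0$.

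Since $\mathfrak l$ is semisimple, $\ad h$ is diagonalizable over $\R$ on all of $\mathfrak g$. Write $h=b\alpha+\eta$ with $\eta\in\mathfrak k$. The map $\ad\eta$ commutes with $\ad\alpha$ and has imaginary eigenvalues, so $\ad h=bD$. Restricting to $\mathfrak l$ gives $b=1$. Thus
$$\ad h=D,\qquad\mathfrak g_0=\mathfrak k\oplus\R h.$$
In particular $\mathfrak l$ has real rank one, so a multiple of $h$ is the neutral element of an $\mathfrak{sl}(2,\R)$-triple.

Let $\mathfrak n$ be the nilradical of $\mathfrak g$. An element of $\mathfrak n\cap\mathfrak g_0$ acts on $\mathfrak g$ both nilpotently and semisimply, so it is central. It then lies in $\mathfrak k$, and it vanishes because the action on $\widetilde M$ is faithful. So the $\mathfrak{sl}(2,\R)$-module $\mathfrak n$ has no zero weight, and all its weights are odd. The weights of $[\mathfrak n,\mathfrak n]\subset\mathfrak n$ are even. Hence $\mathfrak n$ is abelian.

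Let $\mathfrak a$ be the sum of the radical of $\mathfrak g$ and the compact simple factors of $\mathfrak l$, and let $A$ be the corresponding closed connected normal subgroup. We have $[h,\mathfrak a]\subset\mathfrak n$, so $\mathfrak a=\mathfrak n+(\mathfrak a\cap\mathfrak g_0)$. Elements of $\mathfrak a$ act trivially on $\mathfrak g/\mathfrak a$, while $h$ has a nonzero real eigenvalue there. So $\mathfrak a\cap\mathfrak g_0\subset\mathfrak k$. The $A$-orbit of the base point of $\widetilde M$ is therefore an orbit of the abelian group $\exp\mathfrak n$. It is flat for a $G$-invariant metric, and $A$ acts on it properly by isometries. By Bieberbach's theorem, torsion free discrete subgroups of $A$ are virtually abelian.

The group $G^0/A$ is semisimple without compact factors. By the Borel density theorem, $\Delta$ has Zariski dense image in its adjoint group. So the nilpotent normal subgroup $\Lambda$ maps into the centre of $G^0/A$. Thus $[\Delta,\Lambda]$ is a torsion free discrete subgroup of $A$.
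\end{proof}

\subsection{Getting examples}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Send the even generators of $W$ to $(12)$ and the odd ones to $(23)$. This defines a homomorphism onto the symmetric group on three letters, injective on the stabilizer of each vertex of the hexagon. Its kernel $\Gamma$ is torsion free and preserves orientation. The hexagon has area $2\pi$, so $\Sigma=\Gamma\backslash\hyp^2$ has area $12\pi$ and genus $4$.

Choose a prime $q>2c+2$, and put
$$R=\Z\bigl[2\cos(2\pi/q)\bigr],\qquad x_i=4+2\cos(2\pi i/q)\in R\quad(i=1,\dots,c+1).$$
Every embedding $\iota$ of $R$ in $\mathbb C$ is real, and it sends $x_1,\dots,x_{c+1}$ to distinct points of $(2,6)$.

Let $\Lambda$ be the group of $R$-linear automorphisms of $C_{x_1}(R)\oplus\cdots\oplus C_{x_{c+1}}(R)$ that are block upper triangular, with identity blocks on the diagonal. Let $U$ be the group defined in the same way over $R\otimes_\Z\R=\prod_\iota\R$. Then $U$ is a simply connected nilpotent Lie group of class $c$. Since $R$ is a lattice in $R\otimes_\Z\R$, the subgroup $\Lambda$ is a lattice in $U$.

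Let $\rho(\gamma)$ be conjugation by the block diagonal matrix with blocks $\tau_{x_i}(\gamma)$. This matrix is invertible over $R$, so $\rho$ preserves $\Lambda$. As a representation of $\Gamma$,
\begin{equation}\label{equation: blocks}
\mathfrak u=\bigoplus_\iota\ \bigoplus_{i<j}\Hom_\R\bigl(C_{\iota(x_j)},C_{\iota(x_i)}\bigr).
\end{equation}
Each summand is hyperbolic along the geodesic flow, by Claim \ref{claim} and Lemma \ref{lemma: criterion}. So Construction \ref{construction} with $\hat B=T^1\hyp^2$ gives a fibrewise Anosov flow on a closed manifold $N$. The flow is real analytic, and it preserves the local product of Liouville measure and Haar measure.

Now let $c\geq2$. The group $\pi_1N=\Lambda\rtimes\pi_1(T^1\Sigma)$ is not amenable. Let $\Delta$ be any finite index subgroup, and put $\Lambda'=\Lambda\cap\Delta$. Some element of $\Delta\cap\pi_1(T^1\Sigma)$ has nontrivial image $\gamma\in\Gamma$. Claim \ref{claim}, applied to the powers of $\gamma$, shows that $\gamma$ has no eigenvalue of modulus one on $\mathfrak u$. Hence the image of $[\Delta,\Lambda']$ has finite index in the abelianization of $\Lambda'$. As $\Lambda'$ is finitely generated and nilpotent, $[\Delta,\Lambda']$ has finite index in $\Lambda'$. It is thus a lattice in $U$, and it is not virtually abelian. By Proposition \ref{prop: algebraic}, no manifold with fundamental group $\pi_1N$ carries an algebraic Anosov flow.
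\end{proof}

\begin{proof}[Proof of Corollary \ref{coro: all nilpotent}]
By a theorem of Jennings and Hall, every finitely generated torsion free nilpotent group embeds in the group of upper unitriangular integer matrices of some size $c+1$; see \cite[Chapter 5]{segal}. We may take $c\geq2$. Choosing bases of the modules $C_{x_i}(R)$ and using scalar blocks embeds this matrix group in $\Lambda$. The flow of Theorem \ref{theorem: main} is transitive because it is Anosov and preserves volume.
\end{proof}

\section{Fibrewise Anosov flows over \cite{FMP}}\label{section: FMP}

We recall the flows of \cite{FMP}. Let $M=\Gamma\backslash\hyp^3$ be closed, let $\Gamma$ act minimally on $\sph^1$, and let $f:\sph^1\to\partial\hyp^3$ be continuous and equivariant. Then $f$ is onto. Moving $(p,s)$ at unit speed along the geodesic from $p$ to $f(s)$ defines a topological flow on $\Gamma\backslash(\hyp^3\times\sph^1)$. A Fenley--Mann--Potrie flow is a smooth Anosov flow orbit equivalent to this one.

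\begin{proof}[Proof of Theorem \ref{theorem: FMP}]
An orbit equivalence changes long time intervals by bounded factors, so $\mathfrak u$ is hyperbolic along the topological flow. Choose a continuous equivariant family of norms $\|\cdot\|_p$ on $\mathfrak u$, indexed by $p\in\hyp^3$. For $\xi\in\partial\hyp^3$, let $E(\xi)$ be the space of vectors whose norm tends to zero along a ray to $\xi$.

Since $f$ is onto, the geodesic from $\eta$ to $\xi$ is the projection of an orbit whenever $\eta\neq\xi$. Its stable and unstable spaces are $E(\xi)$ and $E(\eta)$. So
$$\mathfrak u=E(\xi)\oplus E(\eta)\qquad\text{for all }\xi\neq\eta.$$
Using three distinct points, we see that each $E(\xi)$ has half the dimension of $\mathfrak u$. The map $E$ is equivariant, and it is continuous because the constants of hyperbolicity are uniform.

Let $V\subset\mathfrak u$ be a $\Gamma$-invariant subspace. The function $\dim(V\cap E(\xi))$ is upper semicontinuous and invariant. It is therefore constant, since $\Gamma$ acts minimally on $\partial\hyp^3$. At the two fixed points of an element $\gamma\neq1$, the values of $E$ are the expanding and contracting spaces of $\gamma$, and $V$ splits along them. So the constant is $\frac12\dim V$.

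It follows that $E$ induces a map with the same properties on each quotient $Q$ of the lower central series of $\mathfrak u$. We denote this map by $E$ as well, and write $\dim Q=2m$.

Orient the spaces $E(\xi)\subset Q$ continuously over the sphere $\partial\hyp^3$. The resulting orientation of $Q=E(\xi)\oplus E(\eta)$ is constant on the connected space of pairs $\xi\neq\eta$. Exchanging $\xi$ and $\eta$ multiplies it by $(-1)^m$. Hence $m$ is even.

Suppose that $m=2$. The pairs $(\xi,\ell)$, with $\ell$ a line in $E(\xi)$, form a closed $3$-manifold. It injects continuously into $\mathbb P(Q)=\R\mathbb P^3$, and the injection is onto by invariance of domain. So every vector of $Q$ lies in some $E(\xi)$. But $\Lambda$ defines a $\Gamma$-invariant lattice in $Q$. Since $M$ is compact, the nonzero vectors of this lattice have norms bounded below, uniformly in $p$. They cannot lie in any $E(\xi)$, a contradiction. Hence $\dim Q=4k$ with $k\geq2$ whenever $Q\neq0$.
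\end{proof}

We end with two questions that remain open. The first is whether a non-abelian fibre occurs over a Fenley--Mann--Potrie flow. Our proof would give one from an integral monotone family, as in Section \ref{section: family}, for a closed hyperbolic $3$-manifold group. We do not know such a family. The second is Zhang's question in dimensions $8$ and $4k+2$, where Theorem \ref{theorem: FMP} shows that a different base flow or a different construction is needed.

\end{document}
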